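\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{euscript}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\pol}{{\EuScript K}}
\newcommand{\p}{{\EuScript P}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Tt}{{\EuScript T}}
\newcommand{\Ff}{{\EuScript F}}
\newcommand{\Bb}{{\EuScript B}}
\newcommand{\Cc}{{\EuScript C}}
\newcommand{\Qq}{{\EuScript Q}}
\newcommand{\Ll}{{\EuScript L}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pdeg}{\operatorname{pdeg}}
\newcommand{\rdeg}{\operatorname{rdeg}}
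\newcommand{\veps}{\varepsilon}

\title[Least degree of maps onto complements of convex polyhedra]{On the least degree of polynomial and regular maps\\ onto complements of convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pol\subset\R^n$ be an $e$-dimensional convex polyhedron, bounded or not, with $m\geq3$ facets, and let $N\geq n$. We prove that the least degree of a polynomial map from $\R^N$ onto $\R^n\setminus\pol$ is $m^{1/(N-1)}$, and that for $\R^n\setminus\Int(\pol)$ it is $m^{1/(N-e+1)}$, up to explicit factors that depend only on $N$. The same holds for regular maps. The upper bounds come from a single interpolation formula that treats all the facets at once, and the lower bounds from B\'ezout's inequality on critical and polar varieties.
\end{abstract}

\maketitle

\section*{Introduction}

A map $f:\R^N\to\R^n$ is \emph{regular of degree at most $d$} if $f=(g_1/g_0,\ldots,g_n/g_0)$ for some real polynomials $g_0,\ldots,g_n$ of degree at most $d$, where $g_0$ has no real zero. It is \emph{polynomial of degree at most $d$} if one can take $g_0=1$. The images of such maps are semialgebraic sets \cite{bcr}, and Gamboa \cite{g} asked which semialgebraic sets arise in this way. The first examples and obstructions are due to Fernando and Gamboa \cite{fg1,fg2}.

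The question is well understood for convex polyhedra and their interiors \cite{fgu1,fgu2}, and also for the complements of these sets. Let $n\geq2$ and let $\pol\subsetneq\R^n$ be a convex polyhedron that does not disconnect $\R^n$. We write $\Int(\pol)$ for its relative interior. Fernando and Ueno \cite[Thm.~1]{fu1} showed that $\R^n\setminus\pol$ and $\R^n\setminus\Int(\pol)$ are regular images of $\R^n$, and that they are polynomial images if $\pol$ is bounded or $\dim(\pol)<n$. Polynomial maps for the remaining polyhedra were found by Ueno \cite{u} for $n=2$, and by Fernando and Ueno for $n=3$ \cite{fu2} and finally for all $n$ \cite{fu3}.

These constructions add the facets one by one, and compose with a nonlinear map each time. Multiplying the degrees of the factors gives an estimate that is at least exponential in the number of facets. In \cite[\S1]{fgu2} Fernando, Gamboa and Ueno point out that the known maps have very high degree, and they propose to estimate the least degree of a polynomial or regular map with the required image. We solve this problem for complements of convex polyhedra and of their interiors. For $\Ss\subset\R^n$ put
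\begin{align*}
\pdeg_N(\Ss)&:=\inf\{d:\ \Ss=f(\R^N)\text{ for a polynomial map $f$ of degree}\leq d\},\\
\rdeg_N(\Ss)&:=\inf\{d:\ \Ss=f(\R^N)\text{ for a regular map $f$ of degree}\leq d\}.
\end{align*}
The results just quoted say that these numbers are finite for both complements. Our main result determines their size.

\begin{mthm}\label{main}
Let $\pol\subset\R^n$ be an $e$-dimensional convex polyhedron with $m\geq3$ facets and let $N\geq n$. Suppose that either
\begin{itemize}
\item[(i)] $\Ss:=\R^n\setminus\pol$ and $r:=N-1$, or
\item[(ii)] $\Ss:=\R^n\setminus\Int(\pol)$ and $r:=N-e+1$.
\end{itemize}
Then
$$
\frac{m^{1/r}}{8n+8}\leq\rdeg_N(\Ss)\leq\pdeg_N(\Ss)\leq(8N+17)\,m^{1/r}.
$$
\end{mthm}

Both bounds hold for every polyhedron, whatever its shape. In particular, denominators lower the degree by at most a factor that depends only on $N$. The condition $m\geq3$ leaves out finitely many affine equivalence classes in each $\R^n$, among them the polyhedra that disconnect $\R^n$. The proof does not use the representation theorems of \cite{fu1,fu2,fu3,u}. In the principal case $N=n=e$ it gives better constants.

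\begin{mthm}\label{main2}
Let $\pol\subset\R^n$ be an $n$-dimensional convex polyhedron with $m\geq3$ facets. Then
\begin{itemize}
\item[(i)] $m^{1/(n-1)}\leq\pdeg_n(\R^n\setminus\pol)\leq2n\big\lceil(m+2)^{1/(n-1)}\big\rceil+7$,
\item[(ii)] $m/n+1\leq\pdeg_n(\R^n\setminus\Int(\pol))\leq2m+7$.
\end{itemize}
\end{mthm}

We do not compute the exact least degree, and for large $n$ no formula in $m$ and $n$ alone can do so, even asymptotically. Indeed, each of the two bounds in (ii) is attained up to an absolute factor, for every $n$ and arbitrarily large $m$ (Proposition~\ref{products}). Convexity cannot be dropped, because for nonconvex polygons with ten edges the degree is unbounded (Remark~\ref{nonconvex}).

The following chart lists the order of growth of the least degree when $\dim(\pol)=n$. Notice that for $n\geq3$ the open complement needs a lower degree than the closed one when $m$ is large.

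\begin{center}
\renewcommand*{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
&$N=n$&$N=n+1$&any $N\geq n$\\
\hline
$\R^n\setminus\pol$&$m^{1/(n-1)}$&$m^{1/n}$&$m^{1/(N-1)}$\\
\hline
$\R^n\setminus\Int(\pol)$&$m$&$m^{1/2}$&$m^{1/(N-n+1)}$\\
\hline
\end{tabular}
\end{center}

The degree matters for the applications to optimization and Positivstellens\"atze described in \cite{fu1}. There one replaces a polynomial $g$ on $\Ss=f(\R^N)$ by $g\circ f$ on $\R^N$, which removes the constraints and multiplies the degree by up to $\deg(f)$.

Our construction views $\R^n\setminus\pol$ as a union of half-spaces and attaches one of them to each node of a grid in $\R^r$. One polynomial map, obtained by interpolation on the grid, sweeps out most of the corresponding half-space near each node and avoids $\pol$ elsewhere. It borrows three ideas. Displacing points by a multiple of a square is the principle of the trimming maps of \cite{fu1}. Covering convex pieces for different values of an auxiliary variable is used for compact sets in \cite{fu4}. To remove the boundary we use the map of \cite[Ex.~1.4(iv)]{fg1} onto an open half-plane. The lower bounds adapt Jelonek's estimate for the set of nonproperness (\cite{j}, \cite[Thm.~4.1]{jt}). We combine it with polar varieties, which serve a similar purpose in \cite{jt}, and with the usual deformation of a real algebraic set to nearby level sets (see \cite{bpr}).

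Section~\ref{s1} fixes the notation. Section~\ref{s2} reduces the upper bounds to polyhedra with nonempty interior. We introduce sweeping maps in Section~\ref{s3} and deduce the upper bounds in Section~\ref{s4}. The lower bounds are proved in Section~\ref{s5}. In Section~\ref{s6} we apply both techniques to products of polygons.

\section{Preliminaries on convex polyhedra and degrees}\label{s1}

\subsection{Generalities on convex polyhedra}
We denote by $\vec{h}$ the linear part of a polynomial $h$ of degree one. An $e$-dimensional convex polyhedron $\p\subset\R^e$ with $m$ facets can be written as
$$
\p=\{h_1\leq0,\ldots,h_m\leq0\},
$$
where $H_j:=\{h_j=0\}$ is the hyperplane spanned by the facet $\Ff_j$. With this choice of signs,
$$
\R^e\setminus\p=\bigcup_{j=1}^m\{h_j>0\}\quad\text{and}\quad\R^e\setminus\Int(\p)=\bigcup_{j=1}^m\{h_j\geq0\}.
$$
Near a point of $\Int(\Ff_j)$ the second set coincides with $\{h_j\geq0\}$. At most two facets are parallel to a given hyperplane. Hence, if $m\geq3$, then $e\geq2$ and we may assume that $\vec{h}_1,\vec{h}_2$ are linearly independent.

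Affine changes of coordinates in $\R^n$ preserve $\pdeg_N$ and $\rdeg_N$. We therefore always place an $e$-dimensional convex polyhedron $\pol\subset\R^n$ as $\pol=\p\times\{0\}\subset\R^e\times\R^{n-e}$.

\subsection{Generalities on degrees}
We use Sard's theorem in its algebraic form: a morphism from a nonsingular complex variety to $\CC^l$ sends the points where its differential is not surjective into a proper algebraic subset of $\CC^l$. The degree of a complex algebraic set of pure dimension is the sum of the degrees of its irreducible components. We need the following standard consequence of B\'ezout's theorem.

\begin{lem}\label{bezout}
Let $M$ be an irreducible complex affine variety of dimension $\mu$, let $0\leq l\leq\mu$, and let $Z\subset M$ be the common zero set of some polynomials of degree at most $D$, where $D\geq1$. Then the degrees of the irreducible components of $Z$ of dimension $\geq l$ add up to at most $D^{\mu-l}\deg(M)$.
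\end{lem}
\begin{proof}
This is clear if $Z=M$ or $\mu=l$. Otherwise one of the polynomials cuts $M$ in a set whose components $M_i$ have dimension $\mu-1$ and satisfy $\sum_i\deg(M_i)\leq D\deg(M)$. Each component of $Z$ is a component of some $Z\cap M_i$, and we conclude by induction on $\mu-l$.
\end{proof}

\section{Complement of a nowhere dense convex polyhedron}\label{s2}

In this section we pass from a complement in $\R^e$ to the corresponding complement in $\R^n$, at a small cost in the degree. Given an integer $k\geq1$, we write throughout
$$
p(s):=2^{k-1}(s-1)(s-2)\cdots(s-k).
$$
At most one of the numbers $|s-i|$ is smaller than $1/2$, so
\begin{equation}\label{pdist}
|p(s)|\geq\dist(s,\{1,\ldots,k\})\quad\text{for all }s\in\R.
\end{equation}

\begin{prop}\label{lowdim}
Let $e<n\leq N$, let $k,l$ be odd positive integers and let $\Qq\subset\R^e$. Suppose that a polynomial map $F:\R^e\times\R^{N-e}\to\R^e$ of degree at most $l$ satisfies
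$$
F(\R^N)=F(\R^e\times\{1,\ldots,k\}^{N-e})=\R^e\setminus\Qq.
$$
Then $\pdeg_N(\R^n\setminus(\Qq\times\{0\}))\leq l+2k+2$.
\end{prop}
\begin{proof}
The map $G:\R^{N-e}\to\R^{n-e}$, $x'\mapsto(p(x'_1),\ldots,p(x'_{n-e}))$, is surjective because $k$ is odd. Define
$$
f(x,x'):=\Big(F(x,x')+\|G(x')\|^2\,(x_1^{l+2},\ldots,x_e^{l+2}),\ G(x')\Big).
$$
Since $G$ vanishes on $\{1,\ldots,k\}^{N-e}$, the image of $f$ meets $\R^e\times\{0\}$ exactly in $(\R^e\setminus\Qq)\times\{0\}$. Now fix $x'$ with $G(x')\neq0$ and fix $b\in\R^e$. For $R$ large and $i\leq e$, the function $f_i(\cdot,x')-b_i$ is positive on the facet $\{x_i=R\}$ of the cube $[-R,R]^e$ and negative on the opposite facet. By the Poincar\'e--Miranda theorem these $e$ functions have a common zero. Thus the image of $f$ contains $\R^e\times(\R^{n-e}\setminus\{0\})$.
\end{proof}

\section{Sweeping tools}\label{s3}

Here we build the map from which all our upper bounds follow. We fix $e\geq2$ and polynomials $h_1,\ldots,h_m$ of degree one on $\R^e$, where $m\geq3$ and $\vec{h}_1,\vec{h}_2$ are linearly independent. In view of Section~\ref{s6}, we do not assume that they come from the facets of a polyhedron. We also fix positive integers $r,k$ with $k^r\geq m+2$, and we put
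$$
\Lambda:=\{1,\ldots,k\}^r\quad\text{and}\quad\eta(y):=(p(y_1),\ldots,p(y_r))\quad\text{for }y\in\R^r.
$$
The zero set of $\eta$ is $\Lambda$, and $\|\eta(y)\|\geq\dist(y,\Lambda)$ by \eqref{pdist}.

\subsection{Labelled grids and sweeping maps}
We first assign a half-space and a direction to each node.

\begin{lem}\label{label}
There are a surjection $j:\Lambda\to\{1,\ldots,m\}$, which takes each of the values $1,2$ at least twice, and an affine map $V:\R^r\to\R^e$ such that:
\begin{itemize}
\item[(i)] $\max\{\vec{h}_1(V(y)),\vec{h}_2(V(y))\}\geq1$ for all $y\in\R^r$;
\item[(ii)] $\vec{h}_{j(c)}(V(c))\geq2$ for all $c\in\Lambda$;
\item[(iii)] the vectors $V(c)$, $c\in\Lambda$, are pairwise linearly independent.
\end{itemize}
If $r=1$, we can also require that $j^{-1}(m)=\{1\}$.
\end{lem}
\begin{proof}
Choose $w\in\R^e$ with $\vec{h}_1(w)=\vec{h}_2(w)=1$. Choose $v\in\R^e$ with $\vec{h}_1(v)\vec{h}_2(v)<0$ and $\vec{h}_i(v)\neq0$ for all $i$. Then $v,w$ are linearly independent. Changing the sign of $v$ if necessary, we assume $\vec{h}_m(v)<0$.

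Form a list of length $k^r$ in which each of $3,\ldots,m$ occurs once and each of $1,2$ occurs at least twice. Arrange it so that it starts with $m$ and the indices $i$ with $\vec{h}_i(v)<0$ precede the others. The linear form $\sigma_0(y):=\sum_{i=1}^rk^{i-1}y_i$ is injective on $\Lambda$. Order $\Lambda$ by increasing values of $\sigma_0$, and let $j$ match it with the list. For a suitable $\theta\in\R$ we have $(\sigma_0(c)-\theta)\vec{h}_{j(c)}(v)>0$ for all $c\in\Lambda$. For $\lambda>0$ the map
$$
V(y):=\lambda(\sigma_0(y)-\theta)v+w
$$
satisfies (i) and (iii), and it satisfies (ii) if $\lambda$ is large.
\end{proof}

For each $c\in\Lambda$ choose an affine bijection $A_c:\R^{e-1}\to\{h_{j(c)}=0\}$. Let $\ell_1,\ldots,\ell_k$ be the Hermite interpolation polynomials of degree at most $2k-1$ such that $\ell_i(i)=1$, $\ell_i$ vanishes at the other points of $\{1,\ldots,k\}$, and $\ell_i'$ vanishes on $\{1,\ldots,k\}$. Put
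$$
A(a,y):=\sum_{c\in\Lambda}\ell_{c_1}(y_1)\cdots\ell_{c_r}(y_r)\,A_c(a),\qquad(a,y)\in\R^{e-1}\times\R^r.
$$
This map is affine in $a$ and has degree at most $r(2k-1)$ in $y$. Moreover $A(a,c)=A_c(a)$, and the first derivatives of $A$ with respect to $y$ vanish at $(a,c)$. Hence there is $C>0$ such that, for all $a$ and all $c\in\Lambda$,
\begin{align}
\|A(a,y)-A_c(a)\|&\leq C(1+\|a\|^2)\|y-c\|^2&&\text{if }\|y-c\|\leq1,\label{near}\\
\|A(a,y)\|&\leq C(1+\|a\|^2)(1+\|y\|^2)^{rk}&&\text{for all }y\in\R^r.\label{far}
\end{align}

\begin{define}
Put $\omega(a,y):=(1+\|a\|^2)(1+\|y\|^2)^{(r-1)k}$. The \emph{sweeping map} with parameter $L>0$ is the polynomial map
$$
\Phi:\R^{e-1}\times\R^r\times\R\to\R^e,\quad(a,y,t)\mapsto A(a,y)+L\,t\,\omega(a,y)\,V(y).
$$
\end{define}

\subsection{The image of a sweeping map}
Before choosing $L$ we fix some auxiliary data. By Lemma~\ref{label} there is $\veps>0$ such that the closed balls $\Bb_c$ of center $V(c)$ and radius $\veps$ have the following properties:
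\begin{itemize}
\item $\vec{h}_{j(c)}\geq1$ on $\Bb_c$;
\item one of $\vec{h}_1,\vec{h}_2$ is $\geq1/2$ on $\Bb_c$;
\item the cones $\{\lambda x:\ \lambda>0,\ x\in\Bb_c\}$ are pairwise disjoint.
\end{itemize}
For $\lambda_0>0$ large, the \emph{truncated cones}
$$
\Cc_c:=\{\lambda x:\ \lambda\geq\lambda_0,\ x\in\Bb_c\}
$$
are then pairwise disjoint and contained in $\{h_1>0\}\cup\{h_2>0\}$.

Next, fix $\delta\in{]0,1/2[}$ so small that $\|V(y)-V(c)\|\leq\veps/2$ whenever $\|y-c\|\leq\delta$. Since the roots of $p$ are simple, we may also assume that $p$ has a continuous right inverse $\iota_i:[-\delta,\delta]\to{]i-\frac12,i+\frac12[}$ for each $i=1,\ldots,k$. For $c\in\Lambda$ and $\xi\in\R^r$ with $\|\xi\|\leq\delta$, put $\iota_c(\xi):=(\iota_{c_1}(\xi_1),\ldots,\iota_{c_r}(\xi_r))$. By \eqref{pdist},
\begin{equation}\label{iota}
\eta(\iota_c(\xi))=\xi\quad\text{and}\quad\|\iota_c(\xi)-c\|\leq\|\xi\|.
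\end{equation}
Note also that $\iota_i(0)=i$.

\begin{lem}\label{estimates}
If $L$ is large enough, the following hold for all $c\in\Lambda$, $a\in\R^{e-1}$ and $t>0$.
\begin{itemize}
\item[(i)] If $\|y-c\|\leq\delta$ and $t\geq\|y-c\|^2$, then $h_{j(c)}(\Phi(a,y,t))\geq t\,\omega(a,y)>0$.
\item[(ii)] If $\dist(y,\Lambda)\geq\delta$ and $t\geq\|\eta(y)\|^2$, then $\Phi(a,y,t)\in\{h_1>0\}\cup\{h_2>0\}$.
\item[(iii)] If $\|y-c\|\leq\delta$ and $t\geq\delta^2$, then $\Phi(a,y,t)\in\Cc_c$.
\end{itemize}
In particular, $\Phi(a,y,t)\in\bigcup_{i=1}^m\{h_i>0\}$ whenever $t>0$ and $t\geq\|\eta(y)\|^2$.
\end{lem}
\begin{proof}
We write $\omega$ for $\omega(a,y)$. The constants below do not depend on $L$.

(i) Put $h:=h_{j(c)}$. As $h\circ A_c=0$, inequality \eqref{near} gives $h(A(a,y))\geq-C_1t\omega$. Since $V(y)\in\Bb_c$, we get $h(\Phi(a,y,t))\geq(L-C_1)t\omega$.

(ii) The polynomial $\|\eta\|^2$ has a positive definite leading form of degree $2k$, and it vanishes only on $\Lambda$. Thus there is $\kappa>0$ with $\|\eta(y)\|^2\geq\kappa(1+\|y\|^2)^k$ whenever $\dist(y,\Lambda)\geq\delta$. Consequently $t\omega\geq\kappa(1+\|a\|^2)(1+\|y\|^2)^{rk}$, and \eqref{far} gives $|h_i(A(a,y))|\leq C_2t\omega$ for $i=1,2$. By Lemma~\ref{label}(i), $h_i(\Phi(a,y,t))\geq(L-C_2)t\omega$ for $i=1$ or $i=2$.

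(iii) Here $y$ is bounded, so $\|A(a,y)\|\leq C_3\omega$. If $L\delta^2\geq\max\{\lambda_0,2C_3/\veps\}$, then
$$
\Phi(a,y,t)=Lt\omega\Big(V(y)+\frac{A(a,y)}{Lt\omega}\Big)\in\Cc_c.
$$

The last assertion follows from (i) and (ii), because $\|\eta(y)\|\geq\dist(y,\Lambda)$.
\end{proof}

From now on we fix such an $L$. The next lemma says that near each node the sweeping map covers a half-space, except possibly for a truncated cone.

\begin{lem}[Sweeping a half-space]\label{cover}
Let $c\in\Lambda$ and let $\gamma:\R^{e-1}\times[0,\delta^2]\to\R^r$ be a continuous map with $\|\gamma(a,t)-c\|^2\leq t$. Then each point $b\in\{h_{j(c)}>0\}\setminus\Cc_c$ equals $\Phi(a,\gamma(a,t),t)$ for some $a\in\R^{e-1}$ and $t\in{]0,\delta^2[}$.
\end{lem}
\begin{proof}
Put $h:=h_{j(c)}$. For $s\in[0,1]$ define
$$
\gamma_s:=c+s(\gamma-c)\quad\text{and}\quad\Psi_s(a,t):=\Phi(a,\gamma_s(a,t),t).
$$
We still have $\|\gamma_s(a,t)-c\|^2\leq t\leq\delta^2$. Suppose that $\Psi_s(a,t)=b$. Then $t\neq0$, because $\Psi_s(a,0)=A_c(a)\in\{h=0\}$, and $t\neq\delta^2$ by Lemma~\ref{estimates}(iii). By Lemma~\ref{estimates}(i) we have $t\,\omega(a,\gamma_s(a,t))\leq h(b)$, so \eqref{near} yields
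$$
\|b-A_c(a)\|\leq\big(C+L(\|V(c)\|+\veps)\big)\,h(b).
$$
As $A_c$ is affine and injective, $\|a\|<R$ for some $R$ independent of $s$. Thus all the solutions of $\Psi_s=b$ lie in the bounded open set $\Omega:=\{\|a\|<R,\ 0<t<\delta^2\}$. In particular, the Brouwer degree of $\Psi_s$ on $\Omega$ over $b$ is defined and does not depend on $s$.

Since $\vec{h}(V(c))>0$, the formula $\Psi_0(a,t)=A_c(a)+Lt\,\omega(a,c)V(c)$ defines a diffeomorphism $\R^{e-1}\times\R\to\R^e$. Let $(a_0,t_0)$ be the preimage of $b$. Then $t_0>0$ because $h(b)>0$, and $t_0<\delta^2$ by Lemma~\ref{estimates}(iii). Hence $(a_0,t_0)\in\Omega$, the degree is $\pm1$, and $b\in\Psi_1(\Omega)$.
\end{proof}

The truncated cones are covered from other nodes. This is why we repeated the labels $1$ and $2$.

\begin{lem}\label{union}
If $\{1,2\}\subset I\subset\{1,\ldots,m\}$, then
$$
\bigcup_{c\in j^{-1}(I)}\big(\{h_{j(c)}>0\}\setminus\Cc_c\big)=\bigcup_{i\in I}\{h_i>0\}.
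$$
\end{lem}
\begin{proof}
Let $b$ belong to the right-hand side. If $b$ lies in no truncated cone, use the surjectivity of $j$. Otherwise $h_i(b)>0$ for some $i\in\{1,2\}$. There are two nodes with label $i$, and their truncated cones are disjoint, so one of these cones misses $b$.
\end{proof}

\section{Complements as images of maps of small degree}\label{s4}

We now prove the upper bounds. They follow from the next statement, which is formulated so that Proposition~\ref{lowdim} applies.

\begin{thm}\label{upper}
Let $\p\subset\R^e$ be an $e$-dimensional convex polyhedron with $m\geq3$ facets, let $N\geq e$ and let $k$ be a positive integer. Suppose that either
\begin{itemize}
\item[(i)] $\Tt:=\R^e\setminus\p$, $r:=N-1$ and $l:=2Nk+7$, or
\item[(ii)] $\Tt:=\R^e\setminus\Int(\p)$, $r:=N-e+1$ and $l:=2rk+3$.
\end{itemize}
If $k^r\geq m+2$, there is a polynomial map $F:\R^N\to\R^e$ of degree at most $l$ such that
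$$
F(\R^N)=F(\R^e\times\{1,\ldots,k\}^{N-e})=\Tt.
$$
\end{thm}

In case (i) the grid takes up all the variables except one, which we call $z$. We recover the variables $a$ and $t$ of the sweeping map from thin neighborhoods of the lines $\{y=c\}$. For $z\in\R$ and $\xi\in\R^r$, where $r\geq e-1$, put
\begin{align*}
\alpha(z,\xi)&:=\big(z(z\xi_1-1),z\xi_2,\ldots,z\xi_{e-1}\big)\in\R^{e-1},\\
\tau(z,\xi)&:=\|\xi\|^2+(z\xi_1-1)^2.
\end{align*}
Clearly $\tau>0$ everywhere. For $e=2$ and $r=1$, the pair $(\tau,\alpha)$ is the map of \cite[Ex.~1.4(iv)]{fg1}.

\begin{lem}\label{section}
Let $0<\delta<1/2$. There is a continuous map
$$
\zeta:\R^{e-1}\times[0,\delta^2]\to\R^{e-1}\times\{0\}\subset\R^r
$$
with $\|\zeta(a,t)\|^2\leq t$ and the following property: if $t>0$, there is $z\in\R$ such that $\alpha(z,\zeta(a,t))=a$ and $\tau(z,\zeta(a,t))=t$.
\end{lem}
\begin{proof}
For $u>0$ put $\xi(a,u):=u\,(1+a_1u,a_2,\ldots,a_{e-1},0,\ldots,0)$. Then
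$$
\alpha(1/u,\xi(a,u))=a\quad\text{and}\quad\tau(1/u,\xi(a,u))=u^2\big((1+a_1u)^2+\|a\|^2\big)=:T_a(u).
$$
If $T_a(u)\leq\delta^2$, then $|a_1u|<1/2$, and so
$$
T_a'(u)=2u\big((1+a_1u)(1+2a_1u)+\|a\|^2\big)>0.
$$
Also $T_a(0)=0$ and $T_a(u)\to+\infty$ as $u\to+\infty$. Hence, for $0<t\leq\delta^2$, the equation $T_a(u)=t$ has exactly one positive solution $u(a,t)$. It is continuous by the implicit function theorem. Put $\zeta(a,t):=\xi(a,u(a,t))$ for $t>0$, and $\zeta(a,0):=0$. The definition of $\tau$ gives $\|\zeta(a,t)\|^2\leq t$, which also proves continuity at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Write $\p=\{h_1\leq0,\ldots,h_m\leq0\}$ and let $\Phi$ be the sweeping map of Section~\ref{s3}.

(i) For $(z,y)\in\R\times\R^r=\R^N$ define
$$
F(z,y):=\Phi\big(\alpha(z,\eta(y)),\,y,\,\tau(z,\eta(y))\big).
$$
The last argument is positive and at least $\|\eta(y)\|^2$, so $F(\R^N)\subset\R^e\setminus\p$ by Lemma~\ref{estimates}.

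Conversely, let $b\in\R^e\setminus\p$. By Lemma~\ref{union} there is $c\in\Lambda$ with $b\in\{h_{j(c)}>0\}\setminus\Cc_c$. By \eqref{iota}, Lemma~\ref{cover} applies to $\gamma:=\iota_c\circ\zeta$. It gives $b=\Phi(a,y,t)$ with $t>0$ and $y=\iota_c(\zeta(a,t))$. Since $\eta(y)=\zeta(a,t)$, Lemma~\ref{section} provides $z$ with $F(z,y)=b$. The last $N-e$ coordinates of $y$ are those of $c$, as required.

The polynomials substituted for $a$ and $t$ have degrees at most $k+2$ and $2k+2$. Hence the term $A$ has degree at most $k+2+r(2k-1)\leq l$, and the term $t\,\omega V$ has degree at most
$$
(2k+2)+2(k+2)+2(r-1)k+1=2Nk+7.
$$

(ii) For $(a,y)\in\R^{e-1}\times\R^r=\R^N$ define
\begin{equation}\label{closedmap}
F(a,y):=\Phi\big(a,y,\|\eta(y)\|^2\big).
\end{equation}
Its degree is at most $2k+2+2(r-1)k+1=2rk+3$. If $y\notin\Lambda$, then $F(a,y)\notin\p$ by Lemma~\ref{estimates}. On the other hand, $F(\R^{e-1}\times\Lambda)=H_1\cup\cdots\cup H_m$. Finally, we apply Lemmata~\ref{cover} and~\ref{union} with $\gamma(a,t):=\iota_c(\sqrt{t},0,\ldots,0)$, for which $\|\eta(\gamma(a,t))\|^2=t$. They show that each point of $\R^e\setminus\p$ equals $F(a,y)$ for some $(a,y)$ with $y_2,\ldots,y_r\in\{1,\ldots,k\}$.
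\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{main} and~\ref{main2}]
For Theorem~\ref{main2}, apply Theorem~\ref{upper} with $N=e=n$ and $k:=\lceil(m+2)^{1/r}\rceil$.

For Theorem~\ref{main}, let $k$ be the least odd positive integer with $k^r\geq m+2$. Then $k\leq(m+2)^{1/r}+2\leq4m^{1/r}$. In both cases of Theorem~\ref{upper} the number $l$ is odd and at most $2Nk+7$. Using Proposition~\ref{lowdim} if $e<n$, we obtain
\[
\pdeg_N(\Ss)\leq2(N+1)k+9\leq(8N+17)\,m^{1/r}.\qedhere
\]
\end{proof}

\section{Counting the facets of an omitted polyhedron}\label{s5}

This section contains the lower bounds. When $\dim(\pol)<n$ we have to work on the preimage of the affine span of $\pol$, which may be singular. For this reason we prove a statement about images of real algebraic sets.

Throughout the section, $\p\subset\R^e$ is an $e$-dimensional convex polyhedron with $m\geq3$ facets, and $F=(g_1/g_0,\ldots,g_e/g_0):\R^\nu\to\R^e$ is a regular map with $\deg(g_i)\leq d$ for $0\leq i\leq e$. We also regard $F$ as a morphism on $\CC^\nu\setminus\{g_0=0\}$. The image of a complex set always means the image of its part outside $\{g_0=0\}$. We write $H_j^{\CC}$ for the complexification of $H_j$.

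\begin{thm}\label{lower}
Let $Q$ be a nonzero polynomial of degree $q\leq2d$ that is nonnegative on $\R^\nu$. Put $X:=\{x\in\R^\nu:\ Q(x)=0\}$ and $D:=2(e+1)d$.
\begin{itemize}
\item[(i)] If $F(X)=\R^e\setminus\p$, then $m\leq q\,d^{e-1}D^{\nu-e-1}$.
\item[(ii)] If $F(X)=\R^e\setminus\Int(\p)$, then $m\leq2qD^{\nu-e}$.
\end{itemize}
\end{thm}

We begin with a version for rational maps of Jelonek's estimate (\cite{j}, \cite[Thm.~4.1]{jt}).

\begin{lem}\label{branches}
Let $Z\subset\CC^\nu$ be an algebraic set of pure dimension $e$ with no component inside $\{g_0=0\}$. Suppose that each point of $\partial\p$ is the limit of a sequence $F(x_i)$ with $x_i\in Z\setminus\{g_0=0\}$ and $\|x_i\|\to\infty$. Then $m\leq d^{e-1}\deg(Z)$.
\end{lem}
\begin{proof}
Let $\Gamma^\circ$ be the graph of $F$ over $Z\setminus\{g_0=0\}$ and let $\Gamma$ be its closure in $\PP^\nu(\CC)\times\CC^e$. Then $\Gamma$ has pure dimension $e$, and $\dim(\Gamma\setminus\Gamma^\circ)\leq e-1$. Let $\Gamma_\infty$ be the part of $\Gamma$ that lies over the hyperplane at infinity of $\PP^\nu(\CC)$. Its projection to $\CC^e$ is Zariski closed and contains $\partial\p$, so it contains every $H_j^{\CC}$.

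Take a generic complex line $\ell\subset\CC^e$. It meets $H_1^{\CC},\ldots,H_m^{\CC}$ in distinct points $b_1,\ldots,b_m$. By genericity, $\Gamma_\ell:=\Gamma\cap(\PP^\nu(\CC)\times\ell)$ has dimension at most one, and only finitely many of its points lie outside $\Gamma^\circ$. It has no isolated points, because it is cut out of $\Gamma$ by $e-1$ equations. Hence each point of $\Gamma_\ell\cap\Gamma_\infty$ is a limit of points of $\Gamma_\ell\cap\Gamma^\circ$.

Let $Y\subset\CC^\nu$ be the closure of the curve $Z\cap F^{-1}(\ell)$. We have shown that each $b_j$ is the limit of $F$ along some branch at infinity of $Y$. There are at most $\deg(Y)$ such branches, so $m\leq\deg(Y)$. Outside $\{g_0=0\}$, the condition $F(x)\in\ell$ is given by linear combinations of $g_0,\ldots,g_e$. Lemma~\ref{bezout} therefore gives $\deg(Y)\leq d^{e-1}\deg(Z)$.
\end{proof}

In both parts of Theorem~\ref{lower} we have $e\leq\dim(X)\leq\nu-1$. We put $\Theta:=(F,Q)$ and denote by $J(x)$ the matrix with the $e+1$ rows
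$$
g_0\nabla g_1-g_1\nabla g_0,\quad\ldots,\quad g_0\nabla g_e-g_e\nabla g_0,\quad\nabla Q.
$$
Outside $\{g_0=0\}$ it has the same row space as the Jacobian matrix of $\Theta$. If we add to $J$ a row of polynomials of degree one, the minors of order $e+2$ have degree at most $(e+1)(2d-1)+1\leq D$.

\begin{proof}[Proof of Theorem~\ref{lower}(i)]
We look for a set $Z$ as in Lemma~\ref{branches} with $\deg(Z)\leq qD^{\nu-e-1}$.

\smallskip
\noindent{\bf Step 1.} \emph{Construction of $Z$.} Let $U\subset\CC^\nu$ be the Zariski open set where $g_0\neq0$ and $J$ has rank $e+1$. The pairs $(x,o)\in U\times\CC^\nu$ such that $x-o$ lies in the row space of $J(x)$ form a set of dimension at most $\nu+e+1$. Since $\R^\nu$ is Zariski dense in $\CC^\nu$, we can fix $o\in\R^\nu$ such that the fiber of this set over $o$ has dimension at most $e+1$.

This fiber is $\Sigma\cap U$, where $\Sigma$ is the zero set of the minors of order $e+2$ of $J(x)$ augmented by the row $x-o$. (If $\nu=e+1$, then $\Sigma=\CC^\nu$.) Consider the irreducible components $Y$ of $\Sigma$ that meet $U$ and are not contained in $\{Q=0\}$. They have dimension at most $e+1$, so the irreducible components $W$ of the sets $Y\cap\{Q=0\}$ have dimension at most $e$. Let $Z$ be the union of those $W$ that have dimension $e$ and are not contained in $\{g_0=0\}$. They come from components $Y$ of dimension $e+1$, so $\deg(Z)\leq qD^{\nu-e-1}$ by Lemma~\ref{bezout}.

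\smallskip
\noindent{\bf Step 2.} \emph{The set $F(Z\cap X)$ is dense in $\R^e\setminus\p$.} By Sard's theorem, and because $\dim(X)\leq\nu-1$, all the points $b\in\R^e\setminus\p$ outside a semialgebraic set of dimension $<e$ satisfy:
\begin{itemize}
\item[(a)] $b$ is a regular value of $F$, and $\dim(X\cap F^{-1}(b))<\nu-e$;
\item[(b)] $(b,\veps)$ is a regular value of $\Theta$ for all but finitely many $\veps$;
\item[(c)] $b\notin F(W)$ for each $W$ as above of dimension $<e$.
\end{itemize}
Fix such a point $b$, and take $x^*\in X$ with $F(x^*)=b$. By (a), the real fiber of $F$ over $b$ is a manifold of dimension $\nu-e$ in which $X$ is nowhere dense. So it contains points $x_i'\to x^*$ with $\veps_i:=Q(x_i')>0$, and $\veps_i\to0$.

Let $x_i$ be a point of the closed set $\{x\in\R^\nu:\ \Theta(x)=(b,\veps_i)\}$ nearest to $o$. By (b) and Lagrange's multiplier rule, $x_i\in\Sigma\cap U$ for large $i$. Moreover $\|x_i-o\|\leq\|x_i'-o\|$ is bounded. After passing to a subsequence, the points $x_i$ lie in a single component of $\Sigma$ and converge to a real point $x$. This component is one of the sets $Y$ of Step~1, since $Q(x_i)>0$. We have $Q(x)=0$ and $F(x)=b$, so $x\in Z\cap X$ by (c).

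\smallskip
\noindent{\bf Step 3.} By Step~2, each $b\in\partial\p$ is the limit of a sequence $F(x_i)$ with $x_i\in Z\cap X$. As $X$ is closed, $F$ is continuous on $\R^\nu$ and $b\notin F(X)$, we must have $\|x_i\|\to\infty$. Lemma~\ref{branches} now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(ii)]
The compact sets $F(X\cap\{\|x\|\leq R\})$ increase with $R$ and cover $\partial\p$. Fix $R>0$ so large that each set
$$
E_j:=\Int(\Ff_j)\cap F(X\cap\{\|x\|\leq R\})
$$
has positive $(e-1)$-dimensional measure. Then $E_j$ is Zariski dense in $H_j^{\CC}$.

Add a variable $x_0$, on which $F$ and $Q$ do not depend, and consider the nonsingular irreducible quadric $M:=\{x_0^2+\cdots+x_\nu^2=R^2\}\subset\CC^{\nu+1}$. Its real part $M(\R)$ is a sphere, and the zeros of $Q$ are nowhere dense in it. Let $\Sigma\subset M$ be the zero set of the minors of order $e+2$ of $J$, now computed in $\nu+1$ variables, augmented by the row $(x_0,\ldots,x_\nu)$. Outside $\{g_0=0\}$, this is the critical set of $\Theta|_M$. Let $Y$ range over the irreducible components of $\Sigma$ not contained in $\{Q=0\}$. Let $W$ range over the irreducible components of the sets $Y\cap\{Q=0\}$ not contained in $\{g_0=0\}$.

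\smallskip
\noindent{\bf Step 1.} \emph{Each $F(W)$ has dimension at most $e-1$.} Let $W$ come from $Y$. By Sard's theorem, the closure of $\Theta(Y)$ is an irreducible variety of dimension at most $e$. It is not contained in $\CC^e\times\{0\}$, so it meets this hyperplane in dimension at most $e-1$. The intersection contains $F(W)\times\{0\}$.

\smallskip
\noindent{\bf Step 2.} \emph{The sets $F(W)$ cover each $E_j$.} Let $b\in E_j$. Choose $b'\in\Int(\p)$ on the line through $b$ normal to $H_j$, so close to $b$ that $b$ is the unique point of $\R^e\setminus\Int(\p)$ nearest to $b'$. Take $x^*\in M(\R)$ with $Q(x^*)=0$ and $F(x^*)=b$, and points $x_i'\to x^*$ of $M(\R)$ with $\veps_i:=Q(x_i')>0$. Let $x_i$ minimize $\|F-b'\|$ on the compact set $M(\R)\cap\{Q=\veps_i\}$. After passing to a subsequence, $x_i\to x$, where $Q(x)=0$ and
$$
\|F(x)-b'\|\leq\lim_i\|F(x_i')-b'\|=\|b-b'\|.
$$
Since $F(x)\notin\Int(\p)$, this forces $F(x)=b$. In particular $F(x_i)\neq b'$ for large $i$. For such $i$ the map $\Theta|_{M(\R)}$ is not a submersion at $x_i$, since otherwise we could bring $F$ closer to $b'$ while keeping $Q=\veps_i$. Thus $x_i\in\Sigma$. Infinitely many $x_i$ lie in the same $Y$, so $x$ lies in some $W$, and $b\in F(W)$.

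\smallskip
\noindent{\bf Step 3.} By Steps~1 and~2, for each $j$ there is a component $W_j$ such that the Zariski closure of $F(W_j)$ equals $H_j^{\CC}$. The sets $W_j$ are distinct and have dimension at least $e-1$, so they come from components $Y$ of dimension at least $e$. By Lemma~\ref{bezout}, the degrees of those $Y$ add up to at most $2D^{\nu-e}$. Each $Y\cap\{Q=0\}$ has at most $q\deg(Y)$ components, and so $m\leq2qD^{\nu-e}$.
\end{proof}

For polynomial maps $\R^n\to\R^n$ a direct argument gives a better constant.

\begin{lem}\label{jacobian}
Let $n\geq e$ and let $\pol:=\p\times\R^{n-e}$. Then $\pdeg_n(\R^n\setminus\Int(\pol))\geq m/e+1$.
\end{lem}
\begin{proof}
Let $f:\R^n\to\R^n$ be a polynomial map of degree $d$ with image $\R^n\setminus\Int(\pol)$, and put $F:=(f_1,\ldots,f_e)$. The image of $F$ has interior points, so the Jacobian matrix of $F$ has a nonzero minor $\Delta$ of order $e$. Its degree is at most $e(d-1)$.

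At each point of $T_j:=\{x\in\R^n:\ F(x)\in\Int(\Ff_j)\}$ the function $h_j\circ F$ has a local minimum, so $\Delta$ vanishes on $T_j$. Since $f(T_j)=\Int(\Ff_j)\times\R^{n-e}$, the complex Zariski closure of $T_j$ has a component whose image under $f$ is dense in $H_j^{\CC}\times\CC^{n-e}$. It has dimension at least $n-1$, so it is a component of $\{\Delta=0\}$. Different indices give different components, and therefore $m\leq e(d-1)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{main} and~\ref{main2}]
In Theorem~\ref{main2}(i), the points of $\partial\pol$ are limits of values of the map without being values. So Lemma~\ref{branches} applies with $Z=\CC^n$, and it gives $m\leq d^{n-1}$. The bound in Theorem~\ref{main2}(ii) is Lemma~\ref{jacobian} with $e=n$.

For Theorem~\ref{main}, let $\pol=\p\times\{0\}$ and let $f=(g_1/g_0,\ldots,g_n/g_0)$ be a regular map of degree at most $d$ with $f(\R^N)=\Ss$. We apply Theorem~\ref{lower} to $F:=(f_1,\ldots,f_e)$ and
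$$
\begin{cases}
\nu:=N,\quad Q:=g_{e+1}^2+\cdots+g_n^2,\quad q\leq2d&\text{if }e<n,\\
\nu:=N+1,\quad Q:=x_{N+1}^2,\quad q=2&\text{if }e=n.
\end{cases}
$$
Either way, $F(X)\times\{0\}=\Ss\cap(\R^e\times\{0\})$. We obtain $m\leq D^{N-1}$ in case (i) and $m\leq4D^{N-e+1}$ in case (ii). Hence $m^{1/r}\leq4D\leq(8n+8)d$.
\end{proof}

\section{Application: Products of polygons}\label{s6}

The two bounds in Theorem~\ref{main2}(ii) differ by a factor of about $2n$. We show that a factor of this order is really present.

\begin{prop}\label{products}
Let $n\geq2$, let $s:=\lfloor n/2\rfloor$, and let $\p\subset\R^2$ be a bounded convex polygon with $\mu$ edges.
\begin{itemize}
\item[(i)] The polyhedron $\pol:=\p\times\R^{n-2}$ has $m=\mu$ facets, and
$$\pdeg_n(\R^n\setminus\Int(\pol))\geq m/2+1.$$
\item[(ii)] The polyhedron $\pol:=\p^s\times\R^{n-2s}$ has $m=s\mu$ facets, and
$$\pdeg_n(\R^n\setminus\Int(\pol))\leq24m/n+36.$$
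\end{itemize}
\end{prop}

For (ii) we need a map onto the complement of an open orthant whose degree does not depend on the dimension.

\begin{lem}[The orthant]\label{orthant}
The complement of $\{y_1<0,\ldots,y_s<0\}$ in $\R^s$ is the image of the quartic map $g:\R^s\to\R^s$ given by
$$
g_i(x):=x_i^2\Big(\frac{\|x\|^2}{s-1/2}-x_i^2\Big).
$$
\end{lem}
\begin{proof}
If $x_i^2$ is the least of $x_1^2,\ldots,x_s^2$, then $g_i(x)\geq0$. So $g$ misses the orthant.

Conversely, let $y\in\R^s$ have a positive coordinate, and assume that $y_1$ is the largest one. For $u>0$ put
$$
\theta:=u+\frac{y_1}{u},\qquad X_1:=u,\qquad X_i:=\frac{\theta+\sqrt{\theta^2-4y_i}}{2}\quad(i\geq2).
$$
As $\theta^2\geq4y_1$, all the $X_i$ are positive real numbers, and $X_i(\theta-X_i)=y_i$ for all $i$. The quotient $(X_1+\cdots+X_s)/\theta$ tends to $s-1$ as $u\to0$, and to $s$ as $u\to+\infty$. It thus equals $s-1/2$ for some $u$, and then $g(\sqrt{X_1},\ldots,\sqrt{X_s})=y$.

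It remains to see that $g(\R^s)$ is closed. If $g(x)=0$ and $x\neq0$, then each nonzero $x_i^2$ equals $\|x\|^2/(s-1/2)$, which is impossible because $s-1/2$ is not an integer. So the homogeneous map $g$ vanishes only at the origin, and therefore it is proper.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{products}]
Part (i) is Lemma~\ref{jacobian} with $e=2$.

For (ii), write $\p=\{h_1\leq0,\ldots,h_\mu\leq0\}$ and choose a polynomial $h_{\mu+1}$ of degree one that is positive on $\p$. Apply Section~\ref{s3} to $h_1,\ldots,h_{\mu+1}$, with $r=1$, $k=\mu+3$ and $j^{-1}(\mu+1)=\{1\}$. Let $F:\R^2\to\R^2$ be given by \eqref{closedmap}. Its degree is at most $2\mu+9$.

The points $y\geq3/2$ are at distance greater than $\delta$ from the node $1$. We argue as in the proof of Theorem~\ref{upper}(ii), using Lemma~\ref{estimates}(i),(ii) and taking $I=\{1,\ldots,\mu\}$ in Lemma~\ref{union}. This gives
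$$
F\big(\R\times[3/2,+\infty[\,\big)=\R^2\setminus\Int(\p).
$$
The truncated cone $\Cc_1$ misses $\p$, so Lemma~\ref{cover} for $c=1$ gives $\p\subset F(\R^2)$. Thus $F$ is surjective. By Lemma~\ref{orthant}, the image of
$$
\R^s\times\R^s\to(\R^2)^s,\quad(a,x)\mapsto\big(F(a_i,\tfrac32+g_i(x))\big)_{i=1,\ldots,s}
$$
consists of the points $(b_1,\ldots,b_s)$ with some $b_i\notin\Int(\p)$. This set is $\R^{2s}\setminus\Int(\p^s)$. The degree is at most $4(2\mu+9)\leq24m/n+36$, because $s\geq n/3$. If $n$ is odd, we take the product of this map with the identity of $\R$.
\end{proof}

\begin{remark}\label{nonconvex}
Without convexity, the number of facets does not bound the degree. Let $\Ll:=([0,1]\times\{0\})\cup(\{0\}\times[0,2])$. For $0<\veps<1$, the points of $[-2,2]^2$ at distance $\geq\veps$ from $\Ll$ in the maximum norm form a polygon $\Qq_\veps$ with ten edges. We claim that $\inf_N\pdeg_N(\R^2\setminus\Qq_\veps)\to+\infty$ as $\veps\to0$, and likewise for $\R^2\setminus\Int(\Qq_\veps)$.

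Otherwise there are such maps of a fixed degree $d$ for a sequence $\veps_i\to0$. Restrict each of them to a segment that joins preimages of $(1,0)$ and $(0,3)$, and stop when the image first reaches the boundary of the square. We obtain polynomial paths $[0,1]\to\R^2$ of degree at most $d$ that stay within distance $\veps_i$ of $\Ll$. A subsequence converges to a polynomial path $(\beta_1,\beta_2)$ in $\Ll$ from $(1,0)$ to $(0,2)$. Then $\beta_1\beta_2=0$ although neither factor is zero, a contradiction.
\end{remark}

\begin{thebibliography}{FGU2}

\bibitem[BPR]{bpr} S. Basu, R. Pollack, M.-F. Roy: \emph{Algorithms in real algebraic geometry}. Second edition, Springer, Berlin (2006).

\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: \emph{Real algebraic geometry}. Ergeb. Math. Grenzgeb. (3) {\bf36}, Springer, Berlin (1998).

\bibitem[FG1]{fg1} J.F. Fernando, J.M. Gamboa: Polynomial images of $\R^n$. \emph{J. Pure Appl. Algebra} {\bf179} (2003), 241--254.

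\bibitem[FG2]{fg2} J.F. Fernando, J.M. Gamboa: Polynomial and regular images of $\R^n$. \emph{Israel J. Math.} {\bf153} (2006), 61--92.

\bibitem[FGU1]{fgu1} J.F. Fernando, J.M. Gamboa, C. Ueno: On convex polyhedra as regular images of $\R^n$. \emph{Proc. London Math. Soc.} (3) {\bf103} (2011), 847--878.

\bibitem[FGU2]{fgu2} J.F. Fernando, J.M. Gamboa, C. Ueno: Unbounded convex polyhedra as polynomial images of Euclidean spaces. arXiv:2401.12558.

\bibitem[FU1]{fu1} J.F. Fernando, C. Ueno: On complements of convex polyhedra as polynomial and regular images of $\R^n$. \emph{Int. Math. Res. Not.} (2014), no.~18. arXiv:1212.1813.

\bibitem[FU2]{fu2} J.F. Fernando, C. Ueno: On the complements of $3$-dimensional convex polyhedra as polynomial images of $\R^3$. arXiv:1212.1815.

\bibitem[FU3]{fu3} J.F. Fernando, C. Ueno: On complements of convex polyhedra as polynomial images of $\R^n$. arXiv:1412.5107.

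\bibitem[FU4]{fu4} J.F. Fernando, C. Ueno: On polynomial images of a closed ball. arXiv:2401.12579.

\bibitem[G]{g} J.M. Gamboa: problem posed at the meeting \emph{Reelle algebraische Geometrie}, Oberwolfach (1990).

\bibitem[J]{j} Z. Jelonek: The set of points at which a polynomial map is not proper. \emph{Ann. Polon. Math.} {\bf58} (1993), 259--266.

\bibitem[JT]{jt} Z. Jelonek, M. Tib\u{a}r: Detecting asymptotic non-regular values by polar curves. arXiv:1504.03423.

\bibitem[U]{u} C. Ueno: On convex polygons and their complements as images of regular and polynomial maps of $\R^2$. \emph{J. Pure Appl. Algebra} {\bf216} (2012), 2436--2448.

\end{thebibliography}

\end{document}
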